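\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}

\title{\textbf{Normal products of end spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  \noindent
  For every graph $G$ we determine the Hausdorff spaces $Y$ whose product with the end space of $G$, or with the space of $G$ and its ends, is normal. The product is normal for all graphs if and only if $Y$ is collectionwise normal and the product is normal for all trees, and it then stays normal with countably many graphs as factors. We also show that every $\Sigma$-product of graphs with their ends is collectionwise normal.
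\end{abstract}

\section{Introduction}

The ends of a graph $G$, in the sense of Halin~\cite{Hal}, give rise to three spaces: the end space $\Omega(G)$, the space $\hat V(G)$ of vertices and ends, and the space $|G|$, which also contains the edges. Polat~\cite{Pol} proved that end spaces are collectionwise normal, and Spr\"ussel~\cite{Spr} proved that all three spaces are normal. Kurkofka, Melcher and Pitz~\cite{KMP} later showed that $|G|$ is paracompact and $\Omega(G)$ is hereditarily ultraparacompact, and Pitz~\cite{Pitz} showed that $\Omega(G)$ is monotonically normal.

None of these properties guarantees that normality survives in a product. The Michael line and the space of irrationals have all of them, and their product is not normal~\cite{Mic}. Nor can products be reduced to single graphs, since a product of two end spaces need not be an end space~\cite{ABGM},~\cite{DFM}. For three particular graphs $G$, however, the normality of $Y\times\hat V(G)$ is the subject of classical work. For a ray it is Dowker's work on countable paracompactness~\cite{Dow}, for a complete graph it is Alas's characterization of collectionwise normality~\cite{Alas}, and for an infinitely branching tree it belongs to the theory of products with a metric factor, due to Morita~\cite{Mor} and to Rudin and Starbird~\cite{RS}.

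In this paper we give a necessary and sufficient condition for every graph, every Hausdorff space $Y$, and each of the three spaces. Spr\"ussel's theorem, with the topology \textsc{MTop} on $|G|$, is the case where $Y$ is a point. We then show that among the graphs of a given infinite order two test cases suffice, a complete graph and a tree, even for countable products. Finally, we extend normality to $\Sigma$-products with arbitrarily many factors.

\section{Notation, background, and statement of results}
\label{sec:results}

Our terminology follows~\cite{Die} and~\cite{Eng}. Graphs are simple and non-empty, spaces are Hausdorff, $\kappa$ is an infinite cardinal, and $\omega_0$ is the first infinite ordinal. Families of sets are indexed, and local finiteness refers to the indices. An \emph{expansion} of a family $(E_i)$ is a family $(W_i)$ of open sets with $E_i\subset W_i$ for all $i$.

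For an end $\omega$ and a finite set $S$ of vertices, $C(S,\omega)$ is the component of $G-S$ in which $\omega$ lives, and $\hat C(S,\omega)$ is the set of vertices and ends in that component. In $\hat V(G)$ the vertices are isolated and the sets $\hat C(S,\omega)$ form a neighbourhood basis at $\omega$. In $|G|$ every edge is a copy of $[0,1]$, and we use the topology \textsc{MTop}. Thus the basic neighbourhoods of a vertex $v$ are the open stars $O_\eps(v)$ of radius $\eps\le1$. Those of an end are the sets $\hat C_\eps(S,\omega)$, which consist of $\hat C(S,\omega)$, the edges of $C(S,\omega)$, and the stars $O_\eps(v)$ with $v\in C(S,\omega)$. Both $\Omega(G)$ and $\hat V(G)$ are closed subspaces of $|G|$. If $G^+$ arises from $G$ by attaching a new ray at every vertex, then $\hat V(G)\cong\Omega(G^+)$; see~\cite{Pol},~\cite{KMP}.

\begin{definition}
  A family $(E_v)_{v\in V(G)}$ of subsets of a space $Y$ is \emph{$G$-finite} if for every $y\in Y$ and every end $\omega$ there are a neighbourhood $U$ of $y$ and a finite set $S$ such that $U\cap E_v=\emptyset$ for all $v\in C(S,\omega)$. The space $Y$ is \emph{$G$-expandable} if every $G$-finite family of closed sets has a $G$-finite expansion.
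\end{definition}

Our first main result is the following.

\begin{theorem}
  \label{thm:V}
  Let $G$ be a graph and $Y$ a space. Then $Y\times\hat V(G)$ is normal if and only if $Y$ is normal and $G$-expandable.
\end{theorem}

The edges add only the condition that a single edge already requires. If $G$ contains a ray, this condition follows from the other two.

\begin{theorem}
  \label{thm:G}
  Let $G$ be a graph with at least one edge. Then $Y\times|G|$ is normal if and only if $Y$ is normal, countably paracompact and $G$-expandable.
\end{theorem}

For the complete graph $K_\kappa$, a family is $K_\kappa$-finite exactly if it is locally finite. So a normal space is $K_\kappa$-expandable if and only if it is countably paracompact and $\kappa$-collectionwise normal~\cite{Kra}. As $\hat V(K_\kappa)$ is the one-point compactification of a discrete space, Theorem~\ref{thm:V} for $K_\kappa$ is Alas's theorem. We write $T_\kappa$ for the rooted tree in which every vertex has $\kappa$ children, so that $\Omega(T_\kappa)\cong\kappa^\NN$. Expandability for this tree is a form of Morita's condition in~\cite{Mor}.

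The criterion for $\Omega(G)$ uses order trees. An \emph{order tree} is a partial order $T$ with a least element, the root, in which the nodes below any node $t$ are well-ordered; their order type is the height $\hgt(t)$. It is \emph{special} if there is a \emph{labelling} $\ell\colon T\to\NN$ that is injective on every chain, and \emph{pruned} if every node has an immediate successor. A \emph{high-ray} is a non-empty down-closed chain $x$ with no greatest element. A \emph{top} of $x$ is a node whose set of strict predecessors is $x$. The high-rays form a subspace $\cR(T)$ of $\{0,1\}^T$.

Kurkofka and Pitz~\cite[Theorem~1]{KP} proved that \emph{every end space is homeomorphic to $\cR(T)$ for a special order tree $T$}. If the space is non-empty we may take $T$ to be pruned, by deleting the nodes that lie on no high-ray. The theorem applies to $\hat V(G)\cong\Omega(G^+)$ as well.

Write $[t]$ for the clopen set of high-rays containing $t$, and $[F]$ for $\bigcup_{s\in F}[s]$. A \emph{basic pair} at a high-ray $x$ consists of a node $u\in x$ and a finite set $F$ of tops of $x$. We put
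\[
  [u,F]:=[u]\setminus[F],\qquad
  \langle u,F\rangle:=\{t\in T\mid t\ge u,\text{ and }t\not\ge s\text{ for all }s\in F\}.
\]
The sets $[u,F]$ form a neighbourhood basis at $x$ \cite[Lemma~2.1]{Pitz}. A family $(E_t)_{t\in T}$ of subsets of $Y$ is \emph{$T$-finite} if for all $y\in Y$ and $x\in\cR(T)$ there are a neighbourhood $U$ of $y$ and a basic pair $(u,F)$ at $x$ such that $U\cap E_t=\emptyset$ for all $t\in\langle u,F\rangle$. We may equally allow finitely many exceptions $t$, since each can be removed by raising $u$ or enlarging $F$. We call $Y$ \emph{$T$-expandable} if every $T$-finite family of closed sets has a $T$-finite expansion. For $T_\kappa$ this agrees with the definition for graphs.

\begin{theorem}
  \label{thm:ends}
  Let $G$ be a graph whose end space is not discrete, and let $T$ be any pruned special order tree with $\cR(T)\cong\Omega(G)$. Then $Y\times\Omega(G)$ is normal if and only if $Y$ is normal and $T$-expandable. In that case the product is also countably paracompact.
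\end{theorem}

If $\Omega(G)$ is discrete, then $Y\times\Omega(G)$ is just a sum of copies of $Y$. Our second main result says that two graphs are enough to test all the others.

\begin{theorem}
  \label{thm:test}
  The following are equivalent for a space $Y$.
  \begin{enumerate}
    \item[(i)] $Y\times\Omega(G)$ is normal for every graph $G$ with at most $\kappa$ vertices.
    \item[(ii)] $Y\times\hat V(K_\kappa)$ and $Y\times\hat V(T_\kappa)$ are normal.
    \item[(iii)] $Y$ is $\kappa$-collectionwise normal and $Y\times\Omega(T_\kappa)$ is normal.
    \item[(iv)] $Y\times\prod_{n\in\NN}|G_n|$ is normal for all graphs $G_n$ with at most $\kappa$ vertices.
  \end{enumerate}
  If these hold and $Y$ is paracompact, then the products in (iv) are paracompact.
\end{theorem}

Condition (iii) holds for all $\kappa$ if $Y$ is compact or metrizable, and more generally than the latter if $Y$ is perfectly normal and collectionwise normal~\cite{Mor}. Neither half of it can be dropped. The Michael line satisfies only the first half~\cite{Mic}, and for $\kappa=\aleph_1$ Bing's perfectly normal Example~H~\cite{Bing} satisfies only the second.

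The closest earlier result on countable products is that countable products of partition-complete paracompact spaces are paracompact; see Plewe~\cite{Ple} and Hohti, Hu\v sek and Pelant~\cite{HHP}. That theory can also be applied to countable products of end spaces alone. What Theorem~\ref{thm:test} adds is the exact range of $Y$, which need be neither paracompact nor complete.

The \emph{$\Sigma$-product} of spaces $X_i$ with base point $b\in\prod X_i$ is the subspace of all points that differ from $b$ in only countably many coordinates.

\begin{theorem}
  \label{thm:sigma}
  Every $\Sigma$-product of spaces of the form $\Omega(G)$, $\hat V(G)$ or $|G|$ is collectionwise normal and countably paracompact.
\end{theorem}

Normality was known for $\Sigma$-products of metric spaces, by Gul'ko~\cite{Gul} and Rudin, and for countably tight $\Sigma$-products of paracompact \v Cech-scattered spaces, by Tanaka~\cite{Tan}. End spaces need not be \v Cech-complete~\cite{Pitz}, and repeating that example above every node of a tree gives one that is not \v Cech-scattered.

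We prove Theorems~\ref{thm:V} and~\ref{thm:ends} in Section~\ref{sec:proof}, Theorem~\ref{thm:G} in Section~\ref{sec:edges}, and the other two in Section~\ref{sec:products}. We shall use the following standard facts; see~\cite[\S\S1.5, 5.1, 5.2]{Eng} and~\cite{Kra}.
\begin{enumerate}
  \item[(F1)] Two sets have disjoint neighbourhoods if each is covered by countably many open sets whose closures miss the other.
  \item[(F2)] For a normal space $Y$, countable paracompactness is equivalent to each of the following: every decreasing sequence of closed sets with empty intersection has an expansion with empty intersection; every locally finite sequence of closed sets has a locally finite expansion; the product of $Y$ with some (equivalently, every) infinite compact metric space is normal.
  \item[(F3)] In a normal, countably paracompact space, every $\sigma$-locally finite open cover $(V_i)$ has a locally finite partition of unity subordinate to it, and there is an open cover $(U_i)$ with $\cl{U_i}\subset V_i$.
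\end{enumerate}

\section{Proof of the normality criterion}
\label{sec:proof}

Throughout this section, $T$ is a pruned special order tree with labelling $\ell$, and $X:=\cR(T)$. We first represent the nodes of $T$ by points of $X$. A \emph{marking} is a choice of points $p_t\in[t]$ such that, for every node $u$, only finitely many $t<u$ satisfy $p_t\in[u]$.

\begin{lemma}
  \label{lem:marking}
  Let $p$ be a marking. For every basic pair $(u,F)$, the sets $\langle u,F\rangle$ and $\{t\mid p_t\in[u,F]\}$ differ in only finitely many nodes. Hence a family $(E_t)$ is $T$-finite if and only if $(E_t\times\{p_t\})$ is locally finite in $Y\times X$.
\end{lemma}

\begin{proof}
  If $p_t\in[u,F]$ and $t\notin\langle u,F\rangle$, then $t<u$ and $p_t\in[u]$. If $t\in\langle u,F\rangle$ and $p_t\notin[u,F]$, then $t<s$ and $p_t\in[s]$ for some $s\in F$. Each case occurs for only finitely many $t$.
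\end{proof}

\begin{lemma}
  \label{lem:exist}
  There are markings $p,q$ and a set $T^0\subset T$ such that $p_t$ is isolated in $X$ for all $t\in T^0$, and $p_t\ne q_{t'}$ for all $t,t'\notin T^0$. If the isolated points are dense in $X$, we can have $T^0=T$.
\end{lemma}

\begin{proof}
  We use recursion on $\ell(t)$. Only finitely many nodes $t'<t$ have a smaller label than $t$. Let $F_t$ be the finite set of nodes of height $\hgt(t)+\omega_0$ that lie on $p_{t'}$ or $q_{t'}$ for such a $t'$. The open set $O_t:=[t]\setminus[F_t]$ is non-empty, since it contains every high-ray through $t$ of order type $\hgt(t)+\omega_0$.

  If $O_t$ contains an isolated point, take it as both $p_t$ and $q_t$, and put $t$ into $T^0$. Suppose it does not. For every $m<\ell(t)$ the sets $[s]$ with $\ell(s)=m$ are disjoint, so $\{p_s\mid\ell(s)=m\}$ and $\{q_s\mid\ell(s)=m\}$ are discrete subspaces. Their traces on $O_t$ are nowhere dense, because $O_t$ has no isolated points. We can therefore choose distinct points $p_t,q_t\in O_t$ outside these finitely many sets. Since distinct nodes $t,t'$ with equal labels have $[t]\cap[t']=\emptyset$, this gives $p_t\ne q_{t'}$ for all $t,t'\notin T^0$.

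  Suppose that $p_t\in[u]$ for infinitely many $t<u$. Among these nodes choose $t_0<t_1<\dots$ with increasing labels. There is a node $s\le u$ of height $\hgt(t_1)+\omega_0$. It lies on $p_{t_0}$, so $s\in F_{t_1}$. It also lies on $p_{t_1}$, contrary to $p_{t_1}\in O_{t_1}$. Thus $p$ is a marking, and so is $q$ by the same argument.
\end{proof}

A family $(E_v)$ is $G$-finite exactly if the closure of $\bigcup_v E_v\times\{v\}$ misses $Y\times\Omega(G)$. Let $I$ be the set of isolated points of $X$. If $X=\hat V(G)$, then $I=V(G)$ is dense, and $Y$ is $G$-expandable if and only if
\begin{equation}
  \label{eq:iso}
  \begin{minipage}[c]{0.85\textwidth}
    \em every closed subset of $Y\times X$ that lies in $Y\times I$ has a neighbourhood whose closure lies in $Y\times I$.
  \end{minipage}
\end{equation}
For any $X$, normality of $Y\times X$ implies~\eqref{eq:iso}. The use of two points per node in the next proof is a device of Rudin and Starbird~\cite{RS}.

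\begin{lemma}
  \label{lem:nec}
  Let $Y$ be normal and countably paracompact. Suppose that $Y\times X$ is normal, or that $X=\hat V(G)$ and $Y$ is $G$-expandable. Then $Y$ is $T$-expandable.
\end{lemma}

\begin{proof}
  Let $(E_t)$ be a $T$-finite family of closed sets, and take $p,q,T^0$ from Lemma~\ref{lem:exist}. It suffices to expand the parts indexed by $T^0$ and by $T\setminus T^0$ separately.

  The set $\bigcup_{t\in T^0}E_t\times\{p_t\}$ is closed by Lemma~\ref{lem:marking}. By~\eqref{eq:iso} it has an open neighbourhood $O$ with $\cl O\subset Y\times I$. For each $x\in I$, the nodes $t\in T^0$ with $p_t=x$ lie on $x$. So there are only countably many, and their sets $E_t$ form a locally finite family. By (F2) this family has a locally finite expansion $(W_t)$, and we may assume that $W_t\times\{x\}\subset O$. Then $(W_t\times\{p_t\})_{t\in T^0}$ is locally finite at the points of $Y\times I$ and at the points outside $\cl O$. Hence $(W_t)_{t\in T^0}$ is $T$-finite.

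  Under the second hypothesis $T^0=T$, and we are done. Under the first, there is a continuous $f\colon Y\times X\to[0,1]$ with values $0$ and $1$, respectively, on the disjoint closed sets $\bigcup_{t\notin T^0}E_t\times\{p_t\}$ and $\bigcup_{t\notin T^0}E_t\times\{q_t\}$. For $t\notin T^0$ let
  \[
    W_t:=\{y\mid f(y,q_t)-f(y,p_t)>\tfrac12\}\supset E_t.
  \]
  Every point has a neighbourhood $U\times[u,F]$ on which $f$ varies by less than $\frac12$. All but finitely many $t\in\langle u,F\rangle\setminus T^0$ satisfy $p_t,q_t\in[u,F]$, and hence $U\cap W_t=\emptyset$. So this expansion is $T$-finite too.
\end{proof}

We turn to sufficiency. \emph{In Lemmas~\ref{lem:fringe} to~\ref{lem:suff}, let $Y$ be normal and $T$-expandable.} Placing a locally finite sequence of closed sets along a high-ray of order type $\omega_0$, we see from (F2) that $Y$ is countably paracompact.

For $t\in T$ let $M_t$ be the set of minimal nodes in $\{a>t\mid\ell(a)<\ell(t)\}$. The sets $[a]$ with $a\in M_t$ are disjoint subsets of $[t]$. A \emph{$t$-fringe} is the union of a locally finite family of open rectangles $(W_a\times[a])_{a\in M_t}$ in $Y\times X$. The union of two $t$-fringes is again a $t$-fringe.

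\begin{lemma}
  \label{lem:fringe}
  The union of any locally finite family $(E_a\times[a])_{a\in M_t}$ of closed rectangles is contained in a $t$-fringe.
\end{lemma}

\begin{proof}
  Put $E_s:=\emptyset$ for $s\notin M_t$. By Lemma~\ref{lem:marking} this family is $T$-finite, so it has a $T$-finite expansion $(W_s)$. We check that $(W_a\times[a])_{a\in M_t}$ is locally finite at a given point $(y,x)$. This is clear if $x\notin[t]$ or if $x$ contains a node of $M_t$. Otherwise let $U$ and $(u,F)$ witness the $T$-finiteness of $(W_s)$ at $(y,x)$. If $[a]$ meets $[u,F]$, then $a$ is comparable with $u$, and $a\not\ge s$ for all $s\in F$. As $a\notin x$, we have $a>u$. So $a\in\langle u,F\rangle$ and $U\cap W_a=\emptyset$.
\end{proof}

The next lemma is the core of the proof, and we shall apply it twice. Suppose that some subsets of $Y\times X$ are called \emph{small}, in such a way that subsets of small sets are small and every point has a small neighbourhood. Let $Z_t$ be the set of all $y\in Y$ for which there are no neighbourhood $U$ and finite set $F\subset M_t$ such that $U\times([t]\setminus[F])$ is small. This set is closed.

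The idea is to move up the tree until a small set is reached. Away from $Z_t$ we can move from $t$ to a node with a smaller label. Near $Z_t$ we move to a successor of $t$, and expandability ensures that this happens only finitely often.

\begin{lemma}
  \label{lem:descent}
  Suppose that, for every $t$, every closed subset of $Y$ that misses $Z_t$ is covered by countably many open sets $U$, each of which has a $t$-fringe $\Phi$ such that $(U\times[t])\setminus\Phi$ is small. Then $Y\times X$ has a $\sigma$-locally finite cover by small open sets.
\end{lemma}

\begin{proof}
  We first show that $(Z_t)$ is $T$-finite. Let $U\times[u,F]$ be a small open neighbourhood of a given point. Only finitely many nodes $t$ satisfy $t<s$ and $\ell(t)<\ell(s)$ for some $s\in F$. For any other $t\in\langle u,F\rangle$, each $s\in F$ is either incomparable with $t$ or satisfies $s\ge a$ for some $a\in M_t$. Hence $[t]\setminus[F']\subset[u,F]$ for some finite $F'\subset M_t$, and so $U\cap Z_t=\emptyset$.

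  Let $(W_t)$ be a $T$-finite expansion of $(Z_t)$. For each $t$, the hypothesis applied to $Y\setminus W_t$ gives open sets $U_n$ and $t$-fringes $\Phi_n$. By Lemma~\ref{lem:fringe}, $\cl{\Phi_n}$ lies in a $t$-fringe $\Phi'_n$. So $Y\times[t]$ is covered by a $\sigma$-locally finite family $\cN_t$ of open sets of three kinds:
  \begin{enumerate}
    \item[(a)] the small sets $(U_n\times[t])\setminus\cl{\Phi_n}$;
    \item[(b)] the rectangles $W\times[a]$, with $a\in M_t$, that make up the fringes $\Phi'_n$;
    \item[(c)] the rectangles $W_t\times[s]$, where $s$ is an immediate successor of $t$.
  \end{enumerate}
  The family in (c) is locally finite because its sets $[s]$ partition the clopen set $[t]$. We say that a rectangle in (b) or (c) \emph{leads to} $a$ or $s$, respectively.

  Consider all sequences $N_0,\dots,N_k$ with $N_i\in\cN_{t_i}$, where $t_0$ is the root, $N_i$ leads to $t_{i+1}$ for $i<k$, and $N_k$ is of kind (a). The sets $N_0\cap\dots\cap N_k$ are small and open. Write each $\cN_t$ as the union of locally finite families $\cN_t^n$. For fixed $k$ and $n_0,\dots,n_k$, the intersections with $N_i\in\cN^{n_i}_{t_i}$ form a locally finite family, by induction on the length of the initial segment. So the family of all these intersections is $\sigma$-locally finite.

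  Suppose it does not cover some point $(y,x)$. Choosing sets $N_i\ni(y,x)$ successively, we obtain an infinite sequence $t_0<t_1<\dots$. A set of kind (b) lowers the label, so infinitely many $N_i$ are of kind (c). For these $i$ we have $y\in W_{t_i}$. This contradicts the $T$-finiteness of $(W_t)$ at the high-ray in which the $t_i$ are cofinal.
\end{proof}

\begin{lemma}
  \label{lem:suff}
  The space $Y\times X$ is normal and countably paracompact.
\end{lemma}

\begin{proof}
  Let $(D_m)$ be a countable family of closed sets in $Y\times X$ with empty intersection. Call a set small if its closure misses some $D_m$. By regularity, every point has a small neighbourhood.

  We verify the hypothesis of Lemma~\ref{lem:descent}. Let $Y'\subset Y\setminus Z_t$ be closed in $Y$. Let $V_m$ be the union of all open sets $U$ for which there is a finite $F\subset M_t$ such that $U\times([t]\setminus[F])$ misses $D_m$. The sets $V_m$ cover $Y'$. By (F3) there are open sets $U_m$ covering $Y'$ with $\cl{U_m}\subset V_m$. Fix $m$, and for $a\in M_t$ let $E_a$ be the closure of
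  \[
    \{y\in\cl{U_m}\mid \{y\}\times[a]\text{ meets }D_m\}.
  \]
  Since $\cl{U_m}\subset V_m$, the family $(E_a)$ is locally finite in $Y$, and the rectangles $E_a\times[a]$ cover $D_m\cap(\cl{U_m}\times[t])$. By Lemma~\ref{lem:fringe} they lie in a $t$-fringe $\Phi$. The closure of $(U_m\times[t])\setminus\Phi$ then misses $D_m$, as required.

  Take the cover given by Lemma~\ref{lem:descent}. Let $O_{m,n}$ be the union of those members of its $n$th locally finite part whose closure misses $D_m$. The open sets $O_{m,n}$ cover $Y\times X$, and $\cl{O_{m,n}}\cap D_m=\emptyset$. For a family of two disjoint closed sets, (F1) now gives normality. If $(D_m)$ is a decreasing sequence, the complements of the sets $\bigcup_{j,n\le m}\cl{O_{j,n}}$ form an expansion of it with empty intersection. So $Y\times X$ is countably paracompact by (F2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
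  Suppose that $Y\times\Omega(G)$ is normal. Then $Y$ is normal. End spaces are Fr\'echet--Urysohn~\cite[\S2.1]{KP}, so $\Omega(G)$ contains a non-trivial convergent sequence, and $Y$ is countably paracompact by (F2). By Lemma~\ref{lem:nec}, $Y$ is $T$-expandable. The converse and the last assertion are Lemma~\ref{lem:suff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:V}]
  If $Y\times\hat V(G)$ is normal, then $Y$ is normal and~\eqref{eq:iso} holds. Conversely, let $Y$ be normal and $G$-expandable. If $G$ has no ray, then $\hat V(G)$ is discrete and the product is normal. Otherwise, placing a locally finite sequence of closed sets on the vertices of a ray shows that $Y$ is countably paracompact. Now choose $T$ with $\cR(T)\cong\hat V(G)$ and apply Lemmas~\ref{lem:nec} and~\ref{lem:suff}.
\end{proof}

\section{Including the edges}
\label{sec:edges}

A whole edge is close to an end when both its endvertices are. To deal with $|G|$ we therefore need a separation lemma for pairs of points. Again let $X=\cR(T)$.

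\begin{lemma}
  \label{lem:pairs}
  Let $Y$ be normal and $T$-expandable, and let $H\subset Y\times X\times X$ be symmetric in the last two coordinates. Suppose that every point of $Y\times X$ has a neighbourhood $U\times O$ with $H\cap(U\times O\times O)=\emptyset$. Then there is a continuous function $\psi\colon Y\times X\times X\to[0,1]$, symmetric in the same sense, that equals $1$ on $H$ and $0$ at all points $(y,x,x)$.
\end{lemma}

\begin{proof}
  Call $N\subset Y\times X$ small if no $(y,x,x')\in H$ has both $(y,x)$ and $(y,x')$ in $N$. We refer to $x$ and $x'$ as the \emph{entries} of this triple, and say that it lies \emph{over} $y$. We verify the hypothesis of Lemma~\ref{lem:descent}. As $Y$ is normal, it suffices to find a suitable fringe for a single open set $U$ with $\cl U\cap Z_t=\emptyset$.

  Let $H':=H\cap(\cl U\times[t]\times[t])$. Every $y\in Y$ has an open neighbourhood $U_y$ and a finite set $F_y\subset M_t$ such that every triple of $H'$ over $U_y$ has an entry in $[F_y]$. For $a\in M_t$ let $E_a$ be the set of all $y$ with the following property: for every neighbourhood $U'$ of $y$ and every finite $F\subset M_t$, some triple of $H'$ over $U'$ has one entry in $[a]$ and the other outside $[F]$. The sets $E_a$ are closed, and $U_y$ misses $E_a$ unless $a\in F_y$. By Lemma~\ref{lem:fringe}, some $t$-fringe $\Phi=\bigcup W_a\times[a]$ satisfies $E_a\subset W_a$ for all $a$.

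  Let $H''$ consist of the triples $(y,x,x')\in H'$ with $(y,x),(y,x')\notin\Phi$. We claim that every $y$ has a neighbourhood $U'$ and a finite set $F\subset M_t$ such that all triples of $H''$ over $U'$ have \emph{both} entries in $[F]$. Start with $U':=U_y$ and $F:=F_y$, and consider each $a\in F_y$ in turn. If $y\in E_a$, shrink $U'$ into $W_a$. Then no triple of $H''$ over $U'$ has an entry in $[a]$. If $y\notin E_a$, we can shrink $U'$ and add finitely many nodes to $F$ so that every triple of $H'$ over $U'$ with one entry in $[a]$ has the other in $[F]$. This proves the claim.

  Let $E'_a$ be the closure of the set of all $y$ over which some triple of $H''$ has an entry in $[a]$. By the claim, $(E'_a)_{a\in M_t}$ is locally finite, and the rectangles $E'_a\times[a]$ contain $(y,x)$ for every $(y,x,x')\in H''$. Let $\Phi'$ be a $t$-fringe containing these rectangles. Then $(U\times[t])\setminus(\Phi\cup\Phi')$ is small, as required.

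  By Lemmas~\ref{lem:descent} and~\ref{lem:suff} and by (F3), there is a locally finite partition of unity $(\varphi_i)$ on $Y\times X$ for which all sets $\{\varphi_i>0\}$ are small. Now put
  \[
    \psi(y,x,x'):=\tfrac12\sum_i|\varphi_i(y,x)-\varphi_i(y,x')|.\qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:cutoff}
  Let $Y$ be normal, countably paracompact and $G$-expandable, and let $D$ be a closed subset of $Y\times|G|$ that misses $Y\times\hat V(G)$. Then some continuous function $g\colon Y\times|G|\to[0,1]$ equals $0$ on $Y\times\hat V(G)$ and $1$ on $D$.
\end{lemma}

\begin{proof}
  Represent $X:=\hat V(G)$ as $\cR(T)$. By Lemmas~\ref{lem:nec} and~\ref{lem:suff}, $Y$ is $T$-expandable and $Y\times X$ is normal and countably paracompact. Every point of $Y\times X$ has a neighbourhood $U\times O_\eps(v)$ or $U\times\hat C_\eps(S,\omega)$ that misses $D$. We use this twice.

  First, let $H$ be the set of triples $(y,v,w)$ such that $vw$ is an edge and $(y,z)\in D$ for some point $z$ of $vw$. Then $H$ satisfies the hypothesis of Lemma~\ref{lem:pairs}, with $O=\{v\}$ or $O=\hat C(S,\omega)$. Let $\psi$ be the function it provides.

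  Second, for $m\ge1$ let $D_m$ be the closure in $Y\times X$ of the set of pairs $(y,v)$ such that $(y,z)\in D$ for some point $z$ on an edge at $v$ with distance $d(z,v)\le 1/m$. The neighbourhood $U\times\{v\}$ or $U\times\hat C(S,\omega)$ misses $D_m$ once $1/m<\eps$, so $\bigcap D_m=\emptyset$. Choose a locally finite partition of unity $(\chi_m)$ with $\chi_m=0$ on $D_m$, and put $\rho:=\sum_m\chi_m/m$. This function is continuous and positive. If $(y,z)\in D$ and $z$ lies on an edge at $v$, then $\rho(y,v)<d(z,v)$.

  Let $g:=0$ on $Y\times X$, and for an inner point $z$ of an edge $vw$ let
  \[
    g(y,z):=\psi(y,v,w)\cdot\min\Big\{1,\frac{d(z,v)}{\rho(y,v)}\Big\}\cdot\min\Big\{1,\frac{d(z,w)}{\rho(y,w)}\Big\}.
  \]
  Then $g=1$ on $D$, and continuity is clear except at the points $(y,\omega)$ with $\omega$ an end. Given $\eta\in(0,1)$, choose a neighbourhood $U\times\hat C(S,\omega)$ of $(y,\omega)$ on which $\rho$ exceeds some constant $c>0$, and such that $\psi<\eta$ on $U\times\hat C(S,\omega)^2$. An inner point of an edge that lies in $\hat C_{c\eta}(S,\omega)$ either has both endvertices in $C(S,\omega)$ or has distance less than $c\eta$ from an endvertex in $C(S,\omega)$. In both cases one factor of $g$ is less than $\eta$. So $g<\eta$ on $U\times\hat C_{c\eta}(S,\omega)$.
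\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:G}]
  Since $|G|$ contains $\hat V(G)$ and $[0,1]$ as closed subspaces, the conditions are necessary by Theorem~\ref{thm:V} and (F2).

  Conversely, suppose they hold, and let $A,B$ be disjoint closed sets in $Y\times|G|$. By Theorem~\ref{thm:V} there is a continuous $f\colon Y\times\hat V(G)\to[0,1]$ that equals $0$ on the trace of $A$ and $1$ on the trace of $B$. Extend $f$ linearly along each edge. The extension is continuous. Indeed, if $f$ stays within $\eta$ of $f(y,\omega)$ on $U\times\hat C(S,\omega)$, then it stays within $2\eta$ on $U\times\hat C_\eta(S,\omega)$, and the same estimate works at vertices.

  The closed set $D:=(A\cap\{f\ge\frac13\})\cup(B\cap\{f\le\frac23\})$ misses $Y\times\hat V(G)$. Take $g$ from Lemma~\ref{lem:cutoff}. The space $Y\times(|G|\setminus\hat V(G))$ is a sum of copies of $Y\times(0,1)$, which is normal as an $F_\sigma$-subspace of $Y\times[0,1]$. So it carries a continuous function $h$ into $[0,1]$ that equals $0$ on the trace of $A$ and $1$ on the trace of $B$. Extend $h$ by $0$ to $Y\times|G|$. Then $gh$ is continuous, because $h$ is bounded and $g$ vanishes on $Y\times\hat V(G)$. The continuous function $(1-g)f+gh$ is less than $\frac13$ on $A$ and greater than $\frac23$ on $B$.
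\end{proof}

\section{Infinite products}
\label{sec:products}

To handle infinitely many factors, we describe how $|G|$ sits in a compact space. A \emph{condition} in a space $L$ is a pair $(C,\cU)$, where $C$ is closed and $\cU$ is a set of at most $\kappa$ disjoint clopen sets. Call $D\subset L$ \emph{admissible} if
\[
  D=\bigcap_{n\in\NN}\Big(C_n\cup\bigcup\cU_n\Big)
\]
for some conditions $(C_n,\cU_n)$. This is a special form of the $C_\delta$-sets studied in~\cite{Ple}. Countable intersections and continuous preimages of admissible sets are admissible. Write $\Theta:=\hat V(K_\kappa)$.

\begin{lemma}
  \label{lem:model}
  Let $G$ have at most $\kappa$ vertices. Then there are a compact space $\Gamma\supset|G|$, a closed subspace $\Lambda$ of $\Theta^\NN$, and a continuous surjection $\pi\colon\Lambda\to\Gamma$ such that $\pi^{-1}(|G|)$ is admissible. Moreover, $\Gamma$ embeds in a power of $\RR$ as a set of points of countable support.
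\end{lemma}

\begin{proof}
  Represent $X:=\hat V(G)$ as $\cR(T)$. Every set $[t]$ contains a vertex, so every antichain of $T$ has at most $\kappa$ nodes. Let $P$ be the closure of $X$ in $\{0,1\}^T$, and write $P_t:=\{p\in P\mid t\in p\}$. The points of $P$ are down-closed chains containing the root, and the vertices of $G$ are isolated in $P$. Recording for every $n$ the node of label $n$ on such a chain, or the point at infinity if there is none, embeds $P$ in $\Theta^\NN$.

  A point $p\in P$ lies in $X$ exactly if every node on $p$ has an immediate successor on $p$. So $X$ is admissible in $P$. Indeed, let $C_n$ consist of the chains with no node of label $n$, and let $\cU_n$ consist of the sets $P_s$, where $s$ is an immediate successor of a node of label $n$.

  Let $\Gamma$ be the set of probability measures on $P$ supported on at most two points. Give it the coarsest topology in which $\mu\mapsto\mu(O)$ is continuous for all clopen $O\subset P$. Fix a continuous surjection $\lambda\colon\{0,1\}^\NN\to[0,1]$ and define
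  \[
    \Lambda:=P\times P\times\{0,1\}^\NN,\qquad
    \pi(p,q,\gamma):=(1-\lambda(\gamma))\,\delta_p+\lambda(\gamma)\,\delta_q.
  \]
  The space $\Lambda$ is compact and embeds in $\Theta^\NN$. The map $\pi$ is continuous and onto, so $\Gamma$ is compact. The sets $P_t$ together with $\emptyset$ are closed under finite intersections and generate the algebra of clopen sets. Hence $\mu\mapsto(\mu(P_t))_{t\in T}$ is injective and embeds $\Gamma$ in $\RR^T$. The supports are countable because the chains of $T$ are.

  Identify $x\in X$ with $\delta_x$, and the point at distance $d$ from $v$ on an edge $vw$ with $(1-d)\delta_v+d\delta_w$. The neighbourhoods of $\delta_x$ in this copy of $|G|$ are generated by the sets $\{\mu\mid\mu(N)>1-\eps\}$, where $N$ runs through a neighbourhood basis of $x$ in $X$. For $N=\{v\}$ and $N=\hat C(S,\omega)$ these are exactly $O_\eps(v)$ and $\hat C_\eps(S,\omega)$. The interior of an edge $vw$ is the relatively open set on which both $v$ and $w$ have positive mass, and it has its usual topology. So $|G|$ is a subspace of $\Gamma$.

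  Finally, $\pi(p,q,\gamma)\in|G|$ if and only if all of the following hold:
  \begin{enumerate}
    \item[(1)] $\lambda(\gamma)=1$ or $p\in X$;
    \item[(2)] $\lambda(\gamma)=0$ or $q\in X$;
    \item[(3)] $\lambda(\gamma)\in\{0,1\}$, or $p=q$, or $p$ and $q$ are adjacent vertices.
  \end{enumerate}
  The union of a closed set and an admissible set is admissible, so (1) and (2) define admissible sets. So does (3), by a single condition whose clopen sets are the sets $\{v\}\times\{w\}\times\{0,1\}^\NN$ with $vw\in E(G)$.
\end{proof}

\begin{lemma}
  \label{lem:compact}
  Let $Y$ be normal, $K_\kappa$-expandable and $T_\kappa$-expandable, and let $\Lambda\subset\Theta^\NN$ be closed. Then $Y\times\Lambda$ is normal and $T_\kappa$-expandable.
\end{lemma}

\begin{proof}
  If $Y$ is $G$-expandable and $K$ is compact, then $Y\times K$ is $G$-expandable. Indeed, by compactness a $G$-finite family of closed sets in $Y\times K$ projects to a $G$-finite family of closed sets in $Y$, which we can expand and pull back. This proves the assertion on $T_\kappa$. With Theorem~\ref{thm:V} it also shows, by induction, that every $Y\times\Theta^n$ is normal.

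  It remains to separate two disjoint closed sets $A,B\subset Y\times\Theta^\NN$. Their projections $A_n,B_n$ to $Y\times\Theta^n$ are closed, and so is the projection $E_n$ of $A_n\cap B_n$ to $Y$. By compactness of $\Theta^\NN$ we have $\bigcap E_n=\emptyset$. Since $Y$ is countably paracompact, it has an open cover $(U_n)$ with $\cl{U_n}\cap E_n=\emptyset$. Each set $A_n\cap(\cl{U_n}\times\Theta^n)$ has an open neighbourhood whose closure misses $B_n$. The preimages of these neighbourhoods cover $A$, and their closures miss $B$. Symmetry and (F1) complete the proof.
\end{proof}

The remaining arguments share some notation. Given conditions $(C_j,\cU_j)$, a \emph{state} $s$ assigns to each of finitely many indices $j$ either a member $s(j)$ of $\cU_j$ or the symbol $*$. Let $Q_s$ be the intersection of the closed sets $s(j)$, where $*$ is read as $C_j$. If $s(j)=*$ and $U\in\cU_j$, let $s[j,U]$ be the state obtained by changing this value to $U$. A set $N$ \emph{obeys} $s$ if $N\subset s(j)$ whenever $s(j)\ne*$.

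\begin{lemma}
  \label{lem:admissible}
  Let $L$ be normal and $T_\kappa$-expandable, and let $D\subset L$ be admissible. Then $D$ is normal. If $L$ is paracompact, then so is $D$.
\end{lemma}

\begin{proof}
  Closures are taken in $L$. We first prove that
  \begin{equation}
    \label{eq:cover}
    \begin{minipage}[c]{0.85\textwidth}
      \em for every closed $E\subset L$ missing $D$, the space $D$ has a $\sigma$-locally finite open cover by sets whose closures miss $E$.
    \end{minipage}
  \end{equation}
  Let $(C_n,\cU_n)_{n\in\NN}$ define $D$, and consider the states whose domain is an initial segment of $\NN$. Ordered by extension, they form a rooted subtree of $T_\kappa$. Along each of its rays the closed sets $E\cap Q_s$ decrease, and their intersection lies in $E\cap D=\emptyset$. With empty sets at the other vertices, they therefore form a $T_\kappa$-finite family. Let $(W_s)$ be a $T_\kappa$-finite expansion.

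  We build a tree of \emph{positions} $(N,s)$, in which $N$ is open and obeys $s$. Its root is $(L,\emptyset)$. At a position $(N,s)$, the closed set $\bigcap_{s(j)\ne*}s(j)$ is covered by $W_s$, by $L\setminus E$, and by the sets $L\setminus C_j$ with $s(j)=*$. By normality, $N$ is thus covered by $W_s$ and open sets $O$ and $O_j$ with $\cl O\cap E=\emptyset$ and $\cl{O_j}\cap C_j=\emptyset$. We put $N\cap O\cap D$ into our cover. The children of $(N,s)$ are
  \begin{enumerate}
    \item[(a)] $(N\cap W_s,s')$, where $s'$ extends $s$ by one further value $*$;
    \item[(b)] $(N\cap O_j\cap U,s[j,U])$, for all $j$ with $s(j)=*$ and all $U\in\cU_j$.
  \end{enumerate}
  A point of $D$ lies either in $C_j$, and so outside $\cl{O_j}$, or in exactly one member of $\cU_j$. Hence the sets of the children cover $(N\cap D)\setminus O$ and are locally finite at every point of $D$. By induction, each level of the tree is locally finite at the points of $D$. So the family we obtain is $\sigma$-locally finite in $D$.

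  If it misses a point $z\in D$, there is an infinite branch of positions $(N_k,s_k)$ with $z\in N_k$ for all $k$. Steps of type (b) reduce the number of values $*$, so infinitely many steps have type (a), and for these $z\in W_{s_k}$. Each value changes at most once. So there is a ray of states each of which is extended by all but finitely many $s_k$. This contradicts the $T_\kappa$-finiteness of $(W_s)$ and proves~\eqref{eq:cover}.

  Now let $A,B$ be disjoint closed subsets of $D$, and apply~\eqref{eq:cover} to $E:=\cl A\cap\cl B$. For every member $N$ of the cover, $\cl N\cap\cl A$ has an open neighbourhood $O_N$ whose closure misses $\cl B$. Uniting the sets $N\cap O_N$ within each locally finite part, we cover $A$ by countably many open subsets of $D$ whose closures miss $B$. By symmetry and (F1), $D$ is normal.

  Finally, let $L$ be paracompact. Given a cover of $D$ by open subsets of $L$, apply~\eqref{eq:cover} to the complement $E$ of their union. Each $\cl N$ is covered by a locally finite family of open sets refining the given cover. Intersecting these sets with $N$, for all $N$, gives a $\sigma$-locally finite open refinement on $D$. As $D$ is regular, it is paracompact.
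\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
  Clearly (iv) implies (i), and (i) implies (ii) because $\hat V(G)\cong\Omega(G^+)$.

  The tree $T_\kappa^+$ is isomorphic to a subtree of $T_\kappa$. So each of $\hat V(T_\kappa)$ and $\Omega(T_\kappa)$ embeds in the other as a closed subspace, and normality of the product of $Y$ with either makes $Y$ countably paracompact. The equivalence of (ii) and (iii) now follows from Theorem~\ref{thm:V} for $K_\kappa$.

  Assume (ii), and take $\pi_n\colon\Lambda_n\to\Gamma_n\supset|G_n|$ from Lemma~\ref{lem:model}. By Theorem~\ref{thm:V} and Lemma~\ref{lem:compact}, the space $L:=Y\times\prod\Lambda_n$ is normal and $T_\kappa$-expandable. It is paracompact if $Y$ is. The map $\mathrm{id}_Y\times\prod\pi_n$ is perfect, and the preimage $D$ of $Y\times\prod|G_n|$ under it is admissible. So $Y\times\prod|G_n|$ is a perfect image of $D$. Perfect maps preserve normality and paracompactness, so Lemma~\ref{lem:admissible} gives (iv) and the last assertion.
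\end{proof}

For full products, Theorem~\ref{thm:test} leaves no further cases.

\begin{corollary}
  A product of non-empty spaces of the form $\Omega(G)$, $\hat V(G)$ or $|G|$ is normal if and only if all but countably many factors are compact. It is then paracompact.
\end{corollary}

\begin{proof}
  If only countably many factors are non-compact, apply Theorem~\ref{thm:test} with $Y$ the product of the compact ones. Conversely, a non-compact paracompact space contains a closed copy of $\NN$, and uncountable powers of $\NN$ are not normal~\cite{Sto}.
\end{proof}

For $\Sigma$-products we need two known facts about the points of countable support in a power of $\RR$. They form a normal space~\cite{Cor}. This space is also countably tight~\cite[3.10.D]{Eng}, which means that a point in the closure of a set lies in the closure of a countable subset of it. Collecting the supports of successively chosen points, as we do below, is a standard method in this area; compare~\cite{Gul},~\cite{Tan}.

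\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
  It suffices to show that every $\Sigma$-product $\Sigma$ of spaces $|G_i|$ is normal. Indeed, adding the factor $|K_\kappa|$ then shows, by Theorem~\ref{thm:V}, that $\Sigma$ is $K_\kappa$-expandable for all $\kappa$. So $\Sigma$ is collectionwise normal and countably paracompact, and the other $\Sigma$-products in the theorem are closed subspaces of such spaces.

  Let $b$ be the base point, and let $\kappa$ bound the orders of all $G_i$. Take $\pi_i\colon\Lambda_i\to\Gamma_i$ from Lemma~\ref{lem:model}. Put $\Lambda:=\prod\Lambda_i$, $\pi:=\prod\pi_i$ and $D:=\pi^{-1}(\prod|G_i|)$. The space $\Lambda$ is compact and zero-dimensional. The set $D$ is defined by conditions $(C_j,\cU_j)$ with $j=(i,n)$, which depend only on the coordinate $i$ and which, for fixed $i$, express that $\pi_i$ maps this coordinate into $|G_i|$.

  Let $\Sigma'\supset\Sigma$ be the $\Sigma$-product of the $\Gamma_i$ with base point $b$. Embed each $\Gamma_i$ as in Lemma~\ref{lem:model} and translate $b_i$ to $0$. This makes $\Sigma'$ a closed subspace of the space of points of countable support in a power of $\RR$. So $\Sigma'$ is normal and countably tight.

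  Let $A,B$ be disjoint closed sets in $\Sigma$, and let $E$ be the intersection of their closures in $\Sigma'$. Then $E\cap\Sigma=\emptyset$. For every finite set $J$ of coordinates, the projection $\pr_J(E)$ is closed. This holds because $\prod_{i\in J}\Gamma_i$ is countably tight and every countable subset of $E$ has compact closure in $E$. For each $e\in\pi^{-1}(E)$, fix an enumeration of the countably many indices $(i,n)$ with $\pi(e)_i\ne b_i$.

  We build a tree of positions. A position consists of a state $s$, a clopen set $N\subset\Lambda$ that obeys $s$, and a finite list $e_1,\dots,e_{m-1}$ of points of $\pi^{-1}(E)$. At the root, $N=\Lambda$ and the state and the list are empty. There are two cases.

  \emph{Case 1: $Q_s$ meets $\pi^{-1}(E)$.} Append a point $e_m\in Q_s\cap\pi^{-1}(E)$ to the list. Take the first $m$ indices in the enumeration for each of $e_1,\dots,e_m$, and extend $s$ by the value $*$ at those not yet in its domain. With the same set $N$, this is the only child.

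  \emph{Case 2: $Q_s$ misses $\pi^{-1}(E)$.} The set $Q_s$ depends only on a finite set $J$ of coordinates, and all $\pi_i$ are onto. So $Q_s$ misses even the closed set $E':=(\pr_J\circ\pi)^{-1}(\pr_J(E))$. We can therefore partition $N$ into a clopen set $N'$ that misses $E'$ and clopen sets $N_j$ that miss $C_j$, one for each $j$ with $s(j)=*$. Call $N'$ a \emph{final} set. The children have the sets $N_j\cap U$ and the states $s[j,U]$, for $U\in\cU_j$, and keep the list. Their sets are disjoint and cover $(N\setminus N')\cap D$.

  We claim that the tree has no infinite branch. Case~2 reduces the number of values $*$, so along such a branch Case~1 would occur infinitely often and produce points $e_1,e_2,\dots$. Let $e$ be a cluster point of this sequence in $\Lambda$. Let $J_\infty$ be the countable set of coordinates at which some $\pi(e_m)$ differs from $b$. Then $\pi(e)_i=b_i$ for $i\notin J_\infty$. Every index $j=(i,n)$ with $i\in J_\infty$ eventually enters the domain of the states, and its value changes at most once. So all but finitely many $e_m$ lie in $C_j$, or all but finitely many lie in one member of $\cU_j$. Hence $e$ satisfies the condition $j$. It follows that $\pi(e)\in\Sigma$. But $\pi(e)$ is a cluster point of points of $E$, and $E$ is closed in $\Sigma'$. This contradicts $E\cap\Sigma=\emptyset$.

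  The final sets are therefore disjoint clopen sets that cover $D$, and their traces form a locally finite closed cover of $D$. Since $\pi$ restricts to a perfect map $D\to\prod|G_i|$, the sets $R=\pi(N')\cap\Sigma$ form a locally finite closed cover of $\Sigma$. Each $\pi(N')$ is compact and misses $E$, so $A\cap R$ and $B\cap R$ have disjoint closures in $\Sigma'$. As $\Sigma'$ is normal, $R$ is the union of two closed sets $R_A$ and $R_B$ that miss $A$ and $B$, respectively. The unions $\bigcup_R R_A$ and $\bigcup_R R_B$ are closed and cover $\Sigma$. Their complements are disjoint neighbourhoods of $A$ and $B$.
\end{proof}

Our results on $|G|$ concern \textsc{MTop} only. In the finer topology \textsc{Top}, the radius of a neighbourhood may be chosen separately on every edge. The space $|G|$ is then still normal~\cite{Spr} and paracompact~\cite{KMP}, but the construction of $\rho$ in Lemma~\ref{lem:cutoff} no longer applies.

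\begin{problem}
  Which spaces have a normal product with $|G|$ for all graphs $G$, when $|G|$ carries \textsc{Top}?
\end{problem}

\end{document}
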